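\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\BNE}{\mathrm{BNE}}
\newcommand{\ri}{\operatorname{ri}}

\begin{document}
\title{The empirical content of monotone structural QRE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the behavior that monotone structural Quantal Response Equilibrium can generate in an arbitrary finite game. This yields the optimal form of the paradox of \citet{VB19} for every action space.
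\end{abstract}

\section{Introduction}

In the structural Quantal Response Equilibrium (sQRE) of \citet{MP95}, each agent best responds after the payoff of each of her actions is hit by an unobserved shock. If the shocks are unrestricted, essentially any behavior in a game is an equilibrium \citep{HHK08}. A standard remedy is to admit only shocks that induce \textit{payoff monotone} behavior, in which frequencies of play and expected utilities rank actions in the same way \citep{GHP05}.

\citet{VB19} discovered that this remedy excludes more than it is meant to. If some agent has $K\geq3$ actions, there is a game with a Nash equilibrium that is a limit of payoff monotone behavior, and yet some ball around it contains no equilibrium of any monotone sQRE model. They leave two problems open. One is to characterize the empirical content of monotone sQRE. The other is to decide whether the paradox holds for those randomly disturbed payoff models of \citet{H73} whose \textit{equilibria} are monotone. Later versions of \citet{VB18} state the non-approximation theorem for a general class of monotone randomly disturbed payoff models, again by exhibiting a particular game.

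This paper solves both problems. We associate with each vector $v$ of expected utilities a polytope $P(v)$. Its generators are the distributions of choices obtained by dealing a fixed list of shocks to the actions in random order. Up to the boundary of these polytopes, a strategy profile is a monotone sQRE if and only if each agent's strategy lies in the polytope of her expected utilities. The same is true for Harsanyi's models (Theorem~\ref{T1}). The reason is that, within a game, every monotone model is observationally equivalent to one with exchangeable shocks.

The characterization allows us to measure the paradox exactly. In total variation, the equilibrium constructed by \citet{VB19} is within $1/K$ of monotone sQRE behavior. We find the largest possible radius of the excluded ball for each action space (Theorem~\ref{T2}). If two agents have at least three actions, it is $1-1/K$, where $K$ is the largest number of actions of an agent. Thus, there are games in which no monotone model gets closer to the equilibrium than uniform randomization does. We also identify the vectors $v$ at which monotone sQRE restricts behavior beyond monotonicity, and we find the sharp bound on this restriction for given $v$ (Theorem~\ref{T3}). Finally, one would like to replace $P(v)$ with a list of easily checked inequalities. Unless $\mathrm{P}=\mathrm{NP}$, this cannot be done (Theorem~\ref{T4}).

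Sec.~\ref{S2} describes the models. Sec.~\ref{S3} states the results and explains their proofs. Sec.~\ref{S4} discusses related work and what remains open. The proofs are in the Appendix.

\section{Definitions}\label{S2}

\subsection{Games and monotone behavior}

There is a set of agents $N\equiv\{1,\dots,n\}$. Agent $i$ has a finite set $A_i$ of $K_i$ actions, and $A\equiv A_1\times\dots\times A_n$. We label agents so that $K_1\geq\dots\geq K_n$, and we assume $K_2\geq2$. Each $u\in\R^{N\times A}$ defines a game $\Gamma(u)$. Given a profile of mixed strategies $\sigma$, let $v^i(\sigma)\in\R^{A_i}$ be the vector of expected utilities of agent $i$'s actions against $\sigma_{-i}$. We measure the distance between distributions by total variation, $d(p,p')\equiv\frac12\sum_a|p_a-p'_a|$, and between profiles by $d(\sigma,\sigma')\equiv\max_id(\sigma_i,\sigma_i')$.

A distribution $p$ on actions is \textit{monotone} for $v$ if $v_a\geq v_b\Leftrightarrow p_a\geq p_b$ for all $a,b$. It is \textit{weakly monotone} for $v$ if $v_a\geq v_b\Rightarrow p_a\geq p_b$, and \textit{impartial} for $v$ if $v_a=v_b\Rightarrow p_a=p_b$. Each property implies the next. A profile $\sigma$ has one of these properties for $u$ if each $\sigma_i$ has it for $v^i(\sigma)$. Let $C(v)$ be the set of weakly monotone distributions for $v$. It is the closure of the set of monotone ones.

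\subsection{Structural QRE and randomly disturbed payoffs}

A random vector $\xi\in\R^K$ is \textit{tie-free} if $\xi_a-\xi_b$ has no atoms whenever $a\neq b$. In this case $a\mapsto v_a+\xi_a$ has a unique maximizer almost surely. Let $Q^\xi(v)$ be the distribution of this maximizer.

A \textit{perturbation} is a profile $\mu\equiv(\mu_i)_{i\in N}$ of Borel probability measures on $\R^A$. Agents privately and independently draw $x_i$ from $\mu_i$, and agent $i$'s payoff becomes $u_i+x_i$. Against $\sigma_{-i}$, her actions receive the shocks
\[\xi^i(\sigma_{-i})\equiv\Big(\sum_{a_{-i}}\sigma_{-i}(a_{-i})\,x_i(a_{-i},a_i)\Big)_{a_i\in A_i}.\]
Let $\Gcal$ be the set of perturbations for which all these vectors are tie-free \citep[cf.][]{GRR03}. For $\mu\in\Gcal$, the set of equilibrium profiles, $\BNE(\Gamma(u),\mu)$, consists of all $\sigma$ such that $\sigma_i=Q^{\xi^i(\sigma_{-i})}(v^i(\sigma))$ for each $i$.

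The set $\Gcal$ contains the \textit{sQRE models}, $\Bcal$, in which $x_i$ depends only on $a_i$ and has a density on $\R^{A_i}$. It also contains \textit{Harsanyi's models}, $\Hcal$, in which $x_i$ has a density on $\R^A$. Full support refers to $\R^{A_i}$ in the first case and to $\R^A$ in the second. An sQRE model is \textit{permutation invariant} if the coordinates of each $x_i\in\R^{A_i}$ are exchangeable.

\begin{definition}
$\mu\in\Gcal$ is \textit{monotone} (\textit{impartial}) if for each $u$, each $\sigma\in\BNE(\Gamma(u),\mu)$ is monotone (impartial) for $u$.
\end{definition}

The models studied by \citet{VB19} are the monotone elements of $\Bcal$.

\section{Results}\label{S3}

Fix $v\in\R^K$. A list of shocks $x\in\R^K$ is \textit{generic} for $v$ if $v_a+x_j\neq v_b+x_l$ for all $a,b$ and all $j\neq l$. Deal these shocks to the actions by a uniformly random permutation $\pi$, and say that the maximizer of $a\mapsto v_a+x_{\pi(a)}$ \textit{wins}. Let $q(v,x)$ be the distribution of the winner.

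\begin{definition}
$P(v)$ is the convex hull of $\{q(v,x):x\text{ is generic for }v\}$, and $\ri P(v)$ is its relative interior. For each $u$,
\[\Ecal(u)\equiv\{\sigma:\forall i,\ \sigma_i\in P(v^i(\sigma))\},\qquad
\Ecal^\circ(u)\equiv\{\sigma:\forall i,\ \sigma_i\in\ri P(v^i(\sigma))\}.\]
\end{definition}

The function $q(v,\cdot)$ is constant on each of the finitely many cells cut out by the hyperplanes $x_j-x_l=v_a-v_b$. Thus, $P(v)$ is a polytope, and membership in it can be decided by a finite linear program.

\begin{example}\label{Ex}
Let $v=(3,1,0)$. The lists $(0,-0.1,-0.2)$, $(0,-0.5,-9)$, and $(0,-4,-9)$ generate $(1,0,0)$, $(2/3,1/3,0)$, and $(1/3,1/3,1/3)$, respectively. These points span $\{p\in C(v):p_2\leq1/3\}$. By Lemma~\ref{L3} below, this triangle is all of $P(v)$. It misses the vertex $(1/2,1/2,0)$ of $C(v)$. \qed
\end{example}

\begin{theorem}[The empirical content of monotone sQRE]\label{T1}
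Let $u\in\R^{N\times A}$.
\begin{enumerate}
\item $\sigma\in\BNE(\Gamma(u),\mu)$ for some impartial $\mu\in\Gcal$ if and only if $\sigma\in\Ecal(u)$. In this case $\mu$ can be taken to be a permutation invariant sQRE model.
\item $\sigma\in\BNE(\Gamma(u),\mu)$ for some monotone $\mu\in\Bcal$ with full support if and only if $\sigma\in\Ecal^\circ(u)$. The same holds with $\Hcal$ in place of $\Bcal$.
\item $\Ecal^\circ(u)$ is dense in $\Ecal(u)$.
\end{enumerate}
\end{theorem}

Full support is part of the original definition of \citet{MP95}, so statement~2 is an exact characterization for their models. Without full support, the equilibria of monotone models in $\Bcal$, $\Hcal$, or $\Gcal$ form a set between $\Ecal^\circ(u)$ and $\Ecal(u)$. All these sets have the same closure.

We can now give the optimal form of the paradox. For $K_1\geq3$, let
\[\varepsilon^*\equiv\begin{cases}1-1/K_1&\text{if }K_2\geq3,\\ \max\{1/2,\,1-2/K_1\}&\text{if }K_2=2.\end{cases}\]

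\begin{theorem}[The size of the paradox]\label{T2}
Suppose that $K_1\geq3$.
\begin{enumerate}
\item There are $u$ and a Nash equilibrium $\sigma^*$ of $\Gamma(u)$ such that $\sigma^*$ is a limit of monotone profiles for $u$, and $d(\sigma,\sigma^*)\geq\varepsilon^*$ for each $\sigma\in\Ecal(u)$.
\item For each $u$, each limit $\sigma^*$ of weakly monotone profiles for $u$, and each $\varepsilon>\varepsilon^*$, there is $\sigma\in\Ecal^\circ(u)$ with $d(\sigma,\sigma^*)<\varepsilon$. If no agent $i$ with $K_i\geq3$ plays two actions with probability at least $1/K_i$ each in $\sigma^*$, this holds for each $\varepsilon>0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{T1}, statement~1 applies to all impartial models in $\Gcal$. In particular, no set of Harsanyi's models generates only monotone behavior and also generates all of it. This answers the second question of \citet{VB19}. Statement~2 shows that the radius cannot be improved, and that the paradox never affects a pure equilibrium.

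Theorem~\ref{T2} exploits the reaction of the other agents. The next result isolates the restriction on a single agent whose expected utilities are held fixed.

\begin{theorem}\label{T3}\leavevmode
\begin{enumerate}
\item Let $v_1\geq\dots\geq v_K$. Then $P(v)\subseteq C(v)$, with equality if and only if for each $k<K$ such that $v_k>v_{k+1}$,
\begin{equation}\label{gap}v_k-v_{k+1}>(K-k)(v_1-v_k).\end{equation}
\item The supremum of $d(p,P(v))$ over all $K$, $v\in\R^K$, and $p\in C(v)$ is
\[\kappa\equiv\max_{0<\alpha<1}(1-\alpha)\big(1-\alpha^{\alpha/(1-\alpha)}\big)\approx0.2823.\]
\end{enumerate}
\end{theorem}

Thus, monotone sQRE adds nothing to monotonicity only when each drop in expected utility is large compared with all the preceding drops together. With three actions, Lemmas~\ref{L3} and~\ref{L4} below complete the picture. If $v_1-v_2<v_2-v_3$, then $P(v)=C(v)$. Otherwise, $P(v)=\{p\in C(v):p_2\leq1/3\}$. One cannot expect such a description in general.

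\begin{theorem}\label{T4}
It is NP-hard, under polynomial-time Turing reductions, to decide whether a given rational profile is an equilibrium of some monotone sQRE model in a given two-agent game with rational payoffs. The same holds for deciding whether $p\in P(v)$.
\end{theorem}

We turn to the ideas behind these results. Say that $Q^\xi$ is \textit{impartial} if $Q^\xi(v)$ is impartial for $v$ at each $v$. The first step passes from equilibria to best responses. For sQRE this step is in \citet[Lemma~1]{VB19}. In Harsanyi's models the shocks depend on $\sigma_{-i}$, so we need to make a prescribed $\sigma_{-i}$ part of an equilibrium.

\begin{lemma}\label{L1}
If $\mu\in\Gcal$ is impartial, then $Q^{\xi^i(\sigma_{-i})}$ is impartial for each $i$ and each $\sigma_{-i}$.
\end{lemma}

The second step is the central one. Impartial shocks need not be exchangeable. With two actions, for instance, any tie-free $\xi$ for which $\xi_1-\xi_2$ has median zero is impartial. However, the asymmetry is invisible as long as the ranking of the actions stays fixed.

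\begin{proposition}\label{P1}
Let $\xi\in\R^K$ be tie-free and $Q^\xi$ be impartial. Then $\Pr(\xi_1<\dots<\xi_K)=1/K!$, and for each $v$ such that $v_1\geq\dots\geq v_K$,
\[Q^\xi(v)=\E\big[q(v,\xi)\mid\xi_1<\dots<\xi_K\big].\]
\end{proposition}

The proof shows that impartiality allows one to exchange two shocks inside any expectation that depends on them only through their maximum. These exchanges are enough to sort the whole vector.

To study $P(v)$, we replace the random permutation with independent draws. When $v_1\geq\dots\geq v_K$ and $x_1>\dots>x_K$, write $D_a\equiv v_1-v_a$ and $G_j\equiv x_1-x_j$.

\begin{lemma}\label{L2}
Let $v$ and a generic $x$ be ordered in this way. Let $J_1,\dots,J_K$ be independent, with $J_a$ uniform on $\{1,\dots,K-a+1\}$. Then $q(v,x)$ is the distribution of the action with the smallest \textit{loss} $D_a+G_{J_a}$, where ties go to the lowest index.
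\end{lemma}

The next two lemmas bound $P(v)$ from outside and from inside. The first extends Proposition~1 of \citet{VB19}, which is the case $j=1$, $k=K-1$, $v_2=\dots=v_{K-1}$. Let $S_j(m)\equiv\binom{K-m}{j}/\binom Kj$.

\begin{lemma}\label{L3}
Let $v_1\geq\dots\geq v_K$ and $1\leq j<k<K$. Suppose that $v_j-v_{j+1}\geq v_{j+1}-v_K$. Then, for each $p\in P(v)$,
\[p_{j+1}+\dots+p_k\leq\max_{1\leq m\leq K}\big(S_j(m)-S_k(m)\big).\]
For $k=K-1$ the bound equals $(K-j-1)/K$. Moreover, for any $v$ and any distinct actions $a,b,c$ with $v_a-v_b\geq v_b-v_c\geq0$, each $p\in P(v)$ satisfies $p_b\leq1/3$.
\end{lemma}

\begin{lemma}\label{L4}
If $p\in C(v)$ and $p_a\leq1/K$ for each $a$ that does not maximize $v$, then $p\in P(v)$.
\end{lemma}

The game that proves Theorem~\ref{T2} is in Table~\ref{Tab}. It builds on the game of \citet{VB19}, in which the other agents have dominant actions. Here they react to agent $i$ instead. In the equilibrium of interest she plays action~2 with probability $1/2$, which makes $a_j^*$ the best action of each $j\neq i$. A monotone model allows her to play action~2 with probability at most $1/3$, which makes $a_j^*$ the worst action.

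\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
&$1$&$2$&$3$&$4$&$\cdots$&$K_i$\\\hline
$a_{-i}=a^*_{-i}$&$0$&$0$&$0$&$-1$&$\cdots$&$-1$\\
$a_{-i}\neq a^*_{-i}$&$2$&$1$&$0$&$5$&$\cdots$&$5$
\end{tabular}
\caption{Payoffs of agent $i$, who has $K_i\geq3$ actions. Each $j\neq i$ has a distinguished action $a_j^*$, which pays $3$ if agent $i$ plays action $2$ and $-2$ otherwise. Her other actions pay $0$.}\label{Tab}
\end{table}

\section{Discussion}\label{S4}

We have shown that in a given game, monotonicity of a randomly disturbed payoff model has, up to closure, the same observable implications as exchangeability of its shocks. It is well known that exchangeability with full support suffices for monotonicity, which econometricians call the rank-order property \citep{M75,GHP05,F07,K26}. Proposition~\ref{P1} is a converse. \citet{VB19} obtained their bound first for exchangeable shocks, by rolling a die whose faces are the permutations of three numbers, and then for all monotone shocks by a separate argument. Our polytope is generated by their dice, and Proposition~\ref{P1} explains why the two arguments had to agree.

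Other work on the empirical content of QRE addresses different questions. \citet{GL21} and \citet{VB18} study regular QRE, which for a fixed game imposes essentially nothing beyond monotonicity. \citet{MPS19} test sQRE through restrictions that link different games. In panel models of discrete choice, \citet{Mb23} obtains polytopes of choice probabilities by discretizing the shocks, with exchangeability imposed across periods. \citet{CSZ26} prove that a membership test for random utility on menus is NP-hard by relating it to linear optimization. We take the same route in Theorem~\ref{T4}.

Two matters remain open. First, we do not determine which points on the relative boundary of $P(v)$ are generated by monotone models without full support. Second, our characterization is game by game. Proposition~\ref{P1} also covers several games in which an agent's actions are ranked in the same way, because the conditional distribution in it does not depend on $v$. It does not describe the restrictions that link games with different rankings.

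\section*{Appendix}

We use the following facts throughout.

(F1) Let $\xi$ be tie-free and $W^\xi(v)\equiv\E[\max_a(v_a+\xi_a)-\max_a\xi_a]$. This function is finite and convex. By dominated convergence, $Q^\xi$ is continuous and $\nabla W^\xi=Q^\xi$ \citep[cf.][]{McF81}.

(F2) If $\zeta$ is tie-free and exchangeable, then it is almost surely generic for $v$, and $Q^\zeta(v)=\E[q(v,\zeta)]\in P(v)$. If $\zeta$ also has full support, each value of $q(v,\cdot)$ receives positive weight, so $Q^\zeta(v)\in\ri P(v)$.

(F3) If $v_a\geq v_b$ and $b$ wins, then $a$ wins after these two actions exchange shocks. Thus, $P(v)\subseteq C(v)$. Moreover, if $q_a(v,x)=q_b(v,x)$, the exchange is a bijection between the permutations in which $b$ wins and those in which $a$ wins. If $v_a>v_b$, there is an open set of shocks at which $a$ wins both before and after the exchange. Thus, $Q^\zeta(v)$ is monotone for $v$ when $\zeta$ is exchangeable with an everywhere positive density.

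(F4) If $x$ is generic for $v$, then genericity and the value of $q$ are preserved in a neighborhood of $(v,x)$. Since $P(v)$ has finitely many generators, $P(v)\subseteq P(v')$ for each $v'$ close enough to $v$.

\begin{proof}[Proof of Lemma~\ref{L1}]
We first recall that if $\xi$ is tie-free, each interior distribution $p$ is in the range of $Q^\xi$ \citep[cf.][]{NT13}. The convex function $f(w)\equiv W^\xi(w)-p\cdot w$ is unchanged when a constant is added to all coordinates. For non-constant $w$, dominated convergence gives $f(tw)/t\to\max_aw_a-p\cdot w>0$ as $t\to\infty$. Thus, $f$ has no direction of recession in $\{w:\sum_aw_a=0\}$, and it attains its minimum. At a minimizer, $Q^\xi(w)=p$.

Fix $i$, an interior $\sigma_{-i}$, and $v\in\R^{A_i}$. Let $\sigma_i\equiv Q^{\xi^i(\sigma_{-i})}(v)$. For each $j\neq i$, choose $w^j$ such that $Q^{\xi^j(\sigma_{-j})}(w^j)=\sigma_j$. Let $u_i(a)\equiv v_{a_i}$ and $u_j(a)\equiv w^j_{a_j}$. Then $\sigma\in\BNE(\Gamma(u),\mu)$, so $\sigma_i$ is impartial for $v$. By dominated convergence, $Q^{\xi^i(\sigma_{-i})}(v)$ is continuous in $\sigma_{-i}$. Thus, the conclusion extends to all $\sigma_{-i}$.
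\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Subtracting $\max_a\xi_a$ from each coordinate affects neither side of the formula. So assume that $\max_a\xi_a=0$.

\textit{Step 1.} Let $a\neq b$, and let $\varphi$ be a bounded Borel function of $\max\{\xi_a,\xi_b\}$ and $(\xi_c)_{c\neq a,b}$. We claim that
\begin{equation}\label{swap}\E[\varphi\,\one\{\xi_a>\xi_b\}]=\E[\varphi\,\one\{\xi_b>\xi_a\}].\end{equation}
Let $Y\equiv(\xi_c-\max\{\xi_a,\xi_b\})_{c\neq a,b}$. Impartiality at the vector with $v_a=v_b=0$ and $v_c=-y_c$ says that $\Pr(\xi_a>\xi_b,\,Y\leq y)=\Pr(\xi_b>\xi_a,\,Y\leq y)$. Since $y$ is arbitrary, (\ref{swap}) holds for all bounded Borel functions of $Y$. By the normalization, $\max\{\xi_a,\xi_b\}=-\max\{0,\max_cY_c\}$. Thus, $\varphi$ is a function of $Y$.

\textit{Step 2.} Let $y_1\leq\dots\leq y_K$ and $r_k(t)\equiv\#\{a\leq k:t\leq y_a\}$. We claim that
\begin{equation}\label{sort}\Pr(\xi\leq y)=\E\Big[\one\{\xi_1<\dots<\xi_K\}\prod_{k=1}^Kr_k(\xi_k)\Big].\end{equation}
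For $k=0,\dots,K$, let $M_k\equiv\max_{c\leq k}\xi_c$, with $M_0\equiv-\infty$, and
\[R_k\equiv\one\{M_k<\xi_{k+1}<\dots<\xi_K\}\prod_{l>k}r_l(\xi_l),\qquad I_k\equiv\E\big[\one\{\xi_c\leq y_c\ \forall c\leq k\}\,R_k\big],\]
with $R_K\equiv1$. The two sides of (\ref{sort}) are $I_K$ and $I_0$. So it is enough to show that $I_k=I_{k-1}$ for each $k\geq1$. For $a\leq k$, let
\[\psi_a\equiv\one\{M_k\leq y_a\}\,\one\{\xi_c\leq y_c\ \forall c<a\}\,R_k.\]
Since $y$ is nondecreasing, $M_k\leq y_a$ implies that $\xi_c\leq y_c$ for $a\leq c\leq k$. Splitting according to the coordinate that attains $M_k$, we get $I_k=\sum_{a\leq k}\E[\psi_a\one\{\xi_a=M_k\}]$. For $a<k$, the function $\psi_a\one\{\max\{\xi_a,\xi_k\}=M_k\}$ depends on $\xi_a$ and $\xi_k$ only through their maximum. By (\ref{swap}), $\E[\psi_a\one\{\xi_a=M_k\}]=\E[\psi_a\one\{\xi_k=M_k\}]$. Finally, on the event $\xi_k=M_k$,
\[\sum_{a\leq k}\psi_a=r_k(\xi_k)\,\one\{\xi_c\leq y_c\ \forall c<k\}\,R_k.\]
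Thus, $I_k=I_{k-1}$.

\textit{Step 3.} At $y=0$, (\ref{sort}) gives $\Pr(\xi_1<\dots<\xi_K)=1/K!$. Obtain $\zeta$ by drawing $\xi$ conditional on this event and permuting its coordinates uniformly at random. Then $\zeta$ is tie-free and exchangeable, and $\max_a\zeta_a=0$. Thus, (\ref{sort}) holds for $\zeta$ too. The laws of $\xi$ and $\zeta$ coincide on $\{z:z_1<\dots<z_K\}$. Hence $\Pr(\xi\leq y)=\Pr(\zeta\leq y)$ for each nondecreasing $y$.

Let $v$ be nonincreasing. Taking $y_a=t-v_a$ for $t\in\R$, we see that $\max_a(v_a+\xi_a)$ and $\max_a(v_a+\zeta_a)$ have the same law. Thus, $W^\xi=W^\zeta$ on the cone of nonincreasing vectors. By (F1), $Q^\xi=Q^\zeta$ in the interior of this cone, and by continuity on all of it. The formula follows from (F2), because $q(v,\cdot)$ is symmetric in the coordinates of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\mu\in\Gcal$ be impartial and $\sigma\in\BNE(\Gamma(u),\mu)$. Fix $i$, write $v\equiv v^i(\sigma)$, and label her actions so that $v$ is nonincreasing. By Lemma~\ref{L1} and Proposition~\ref{P1}, $\sigma_i=\E[q(v,\xi)\mid\xi_1<\dots<\xi_{K_i}]$ for $\xi\equiv\xi^i(\sigma_{-i})$. Thus, $\sigma_i\in P(v)$. If $\mu$ is a full-support element of $\Bcal$ or $\Hcal$, then $\xi$ has full support. Each value of $q(v,\cdot)$ is taken on an open set of increasing lists, so each receives positive weight. Thus, $\sigma_i\in\ri P(v)$. This proves necessity in statements 1 and~2.

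For sufficiency we construct each $\mu_i$ separately. Choose generic lists $x^1,\dots,x^r$ at which $q(v,\cdot)$ takes all its values. Let $\zeta^l$ be a uniformly random permutation of $x^l$. Suppose that $\sigma_i\in P(v)$. Add to each $\zeta^l$ independent noise that is uniform on a small cube centered at zero. By (F4), the response at $v$ is still $q(v,x^l)$. Thus, a mixture of these distributions generates $\sigma_i$. It is permutation invariant and has a density. This proves statement~1.

Suppose now that $\sigma_i\in\ri P(v)$. Consider the perturbations $\zeta^l_{a_i}+\delta\eta$, where $\eta$ is an independent standard Gaussian vector, indexed by $A_i$ in the case of $\Bcal$ and by $A$ in the case of $\Hcal$. Against any strategies of the others, the induced shocks are exchangeable and have a positive density. By (F3), each mixture of these perturbations has monotone responses. Against $\sigma_{-i}$, the response of the $l$-th one at $v$ belongs to $P(v)$ and converges to $q(v,x^l)$ as $\delta\to0$. Since $\sigma_i\in\ri P(v)$, for small $\delta$ it is in the convex hull of these responses. This proves statement~2.

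For statement~3 we mix with a logistic response, a device used by \citet{VB19b}. Let $\sigma\in\Ecal(u)$ and $\ell_a(v)\equiv e^{v_a}/\sum_be^{v_b}$. This is the response to i.i.d.\ Gumbel shocks, so $\ell(v)\in\ri P(v)$ by (F2). For $\delta\in(0,1)$, Brouwer's theorem gives a profile $\gamma$ such that $\gamma_i=(1-\delta)\sigma_i+\delta\ell(v^i(\gamma))$ for each $i$. Then $d(\gamma,\sigma)\leq\delta$. For small $\delta$, (F4) gives $\sigma_i\in P(v^i(\gamma))$. Thus, $\gamma\in\Ecal^\circ(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
Suppose first that $v$ is strictly decreasing, so the $K^2$ sums $v_a+x_j$ are distinct. Fix $t$ and let $n_a\equiv\#\{j:v_a+x_j\leq t\}$. The sets counted here are nested and grow with $a$. Dealing the shocks to actions $1,2,\dots$ in turn, as in the product formula for rook numbers \citep{GJW75}, we get
\[\Pr\Big(\max_a(v_a+x_{\pi(a)})\leq t\Big)=\prod_{a=1}^K\frac{(n_a-a+1)_+}{K-a+1}=\Pr\Big(\max_a(v_a+x_{J_a})\leq t\Big).\]
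The two maxima have the same law, and the value of the maximum identifies the action. If $v$ has ties, apply this to $(v_a-a\delta)_a$ for small $\delta>0$ and use (F4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
It is enough to consider $p=q(v,x)$. Use Lemma~\ref{L2}. Let $\delta\equiv v_{j+1}-v_K$ and $m\equiv\#\{l:G_l\leq\delta\}\geq1$. Action $K$ has loss $D_K$ with certainty. Suppose that an action $a\in\{j+1,\dots,k\}$ is selected. Then $G_{J_a}\leq D_K-D_a\leq\delta$, so $J_a\leq m$. Each $b\leq j$ has a strictly greater loss than $a$, so $G_{J_b}>D_{j+1}-D_b\geq\delta$ and $J_b>m$. The probability that $J_b>m$ for all $b\leq j$, but not for all $b\leq k$, is $S_j(m)-S_k(m)$. This proves the bound.

Let $k=K-1$. At $m=1$ the expression equals $(K-j-1)/K$. At $m\geq2$ it is at most $S_j(2)=\frac{(K-j)(K-j-1)}{K(K-1)}\leq\frac{K-j-1}K$.

For the last statement, condition on the set of three shocks dealt to $a$, $b$, and $c$. To win, $b$ must beat $a$ and $c$. By the case $K=3$, $j=1$, this has conditional probability at most $1/3$.
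\end{proof}

\begin{proof}[Proof of Lemma~\ref{L4}]
Let $v$ be nonincreasing with $h$ maximizers. If $h=K$, then $C(v)$ is a singleton and there is nothing to prove. Otherwise, set $D_{K+1}\equiv\infty$ and consider $k\geq h$ such that $D_k<D_{k+1}$. Choose $g\in(D_k,D_{k+1})$ and a generic $x^k$ whose first coordinate is $0$ and whose other coordinates are close to $-g$. If the first shock is dealt to an action $a\leq k$, this action wins. Otherwise a maximizer of $v$ wins. Thus, $q_a(v,x^k)$ is $1/K$ for $h<a\leq k$ and $0$ for $a>k$.

Give weight $K(p_k-p_{k+1})$ to $q(v,x^k)$ for $k>h$, where $p_{K+1}\equiv0$. This weight is zero if $v_k=v_{k+1}$. Give the remaining weight, $1-Kp_{h+1}\geq0$, to $q(v,x^h)$. The mixture agrees with $p$ at each $a>h$. Since both distributions are impartial for $v$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\textit{Statement 1.} Consider the game in Table~\ref{Tab}, with $i=2$ if $K_2\geq3$ and $i=1$ otherwise. For a profile $\sigma$, let $\beta\equiv\sigma_{-i}(a^*_{-i})$. Then
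\[v^i(\sigma)=\big(2(1-\beta),\,1-\beta,\,0,\,5-6\beta,\dots,5-6\beta\big).\]
For $j\neq i$, the expected utility of $a_j^*$ is $5\sigma_i(2)-2$. Let $\sigma^*_i\equiv(1/2,1/2,0,\dots,0)$, and let each $j\neq i$ play $a_j^*$ in $\sigma^*$. This is a Nash equilibrium.

Consider interior profiles near $\sigma^*$ in which $\sigma_i(1)>\sigma_i(2)>\sigma_i(3)>\sigma_i(4)=\dots=\sigma_i(K_i)$ and each $j\neq i$ plays all actions other than $a_j^*$ with equal probability. In them $5/6<\beta<1$ and $5\sigma_i(2)>2$, so they are monotone for $u$. They come arbitrarily close to $\sigma^*$.

Now let $\sigma\in\Ecal(u)$. By the last statement of Lemma~\ref{L3}, $\sigma_i(2)\leq1/3$. Thus, $a_j^*$ is the worst action of each $j\neq i$, and $\sigma_j(a_j^*)\leq1/K_j$. Hence $d(\sigma,\sigma^*)\geq1-1/K_j$ for each $j\neq i$. This settles the case $K_2\geq3$, and also the case $K_2=2$, $K_1=3$.

Suppose that $K_2=2$ and $K_1\geq4$. We have $d(\sigma,\sigma^*)\geq1/2$ and $\beta\leq1/2$. Thus, actions $4,\dots,K_1$ are agent 1's best actions. They exceed action~1 by $3-4\beta\geq2(1-\beta)$, which is the gap between actions 1 and~3. Lemma~\ref{L3} with $j=K_1-3$ and $k=K_1-1$ gives $\sigma_1(1)+\sigma_1(2)\leq2/K_1$. Hence $d(\sigma,\sigma^*)\geq1-2/K_1$.

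\textit{Statement 2.} By Theorem~\ref{T1}, it is enough to find $\sigma\in\Ecal(u)$ with $d(\sigma,\sigma^*)<\varepsilon$. Suppose first that in $\sigma^*$ each agent $i$ with $K_i\geq3$ plays at most one action with probability at least $1/K_i$. The same is then true in each weakly monotone $\sigma$ close to $\sigma^*$, and this action must be optimal. An agent with two actions plays a suboptimal action in $\sigma$ with probability at most $1/2$. By Lemma~\ref{L4}, $\sigma\in\Ecal(u)$.

Otherwise, some agent $i$ with $K_i\geq3$ plays two actions with probability at least $1/K_i$ in $\sigma^*$. Then $\sigma_i^*$ is within $1-2/K_i$ of the uniform distribution. Each other $\sigma_j^*$ is within $1-1/K_j$ of the uniform distribution. If $K_2=2$, then $i=1$. Thus, in either case of the definition of $\varepsilon^*$, the uniform profile is within $\varepsilon^*$ of $\sigma^*$. It belongs to $\Ecal(u)$ by Lemma~\ref{L4}.
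\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $v$ be nonincreasing and $e^k$ be the uniform distribution on $\{1,\dots,k\}$. The vertices of $C(v)$ are the $e^k$ such that $k=K$ or $v_k>v_{k+1}$.

\textit{Statement 1.} By (F3) and Lemma~\ref{L4}, $e^K\in P(v)\subseteq C(v)$. Let $k<K$ and $v_k>v_{k+1}$. Since $e^k$ is a vertex of $C(v)$, it belongs to $P(v)$ if and only if $q(v,x)=e^k$ for some generic $x$. We show that this is equivalent to (\ref{gap}).

Suppose that (\ref{gap}) holds. Choose $x_1>\dots>x_K$ generic, with each $x_j-x_{j+1}$ strictly between $v_1-v_k$ and $(v_k-v_{k+1})/(K-k)$. Consider the action that holds the best shock among $1,\dots,k$. It beats the other actions in this group. Its shock is at least $x_{K-k+1}$, and $v_k+x_{K-k+1}>v_{k+1}+x_1$, so it wins. Thus, $q(v,x)=e^k$.

Conversely, suppose that $q(v,x)=e^k$, with $x_1>\dots>x_K$. If $v_1=v_k$, (\ref{gap}) is trivial, so assume $v_1>v_k$. The winner always belongs to $\{1,\dots,k\}$. Thus, action~1 wins whenever it holds the best shock in this group. By (F3), action $k$ then wins after it exchanges shocks with action~1.

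For $j\leq K-k$, deal $x_j$ to action 1, $x_{j+1}$ to action $k$, and worse shocks to actions $2,\dots,k-1$. After the exchange $k$ beats 1, so $x_j-x_{j+1}>v_1-v_k$. Next, deal $x_{K-k+1}$ to action~1, worse shocks to actions $2,\dots,k$, and $x_1$ to action $k+1$. After the exchange $k$ beats $k+1$, so
\[v_k-v_{k+1}>x_1-x_{K-k+1}>(K-k)(v_1-v_k).\]

\textit{Statement 2.} Let $f(\alpha,\lambda)\equiv1-\alpha-e^{-\lambda\alpha}+e^{-\lambda}$. For $\alpha\in(0,1)$, its minimum over $\lambda\geq0$ is attained at $\lambda(\alpha)\equiv\ln(1/\alpha)/(1-\alpha)$ and equals $\phi(\alpha)\equiv(1-\alpha)(1-\alpha^{\alpha/(1-\alpha)})$. Since $\phi$ is positive and vanishes at both ends of $(0,1)$, it has an interior maximizer $\alpha^*$. Let $\lambda^*\equiv\lambda(\alpha^*)$. Then $0=\phi'(\alpha^*)=\partial_\alpha f(\alpha^*,\lambda^*)$. Since $f$ is concave in $\alpha$, $f(\alpha,\lambda^*)\leq\kappa$ for each $\alpha\in[0,1]$.

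For the upper bound, by convexity it is enough to consider a vertex $e^k$ of $C(v)$. Let $r\equiv e^{-\lambda^*/k}$. Take i.i.d.\ atomless shocks that are near $0$ with probability $1-r$ and near a large negative number with probability $r$. Let $p\in P(v)$ be the response to them. If some shocks are near $0$, the winner is a best action among those that receive one. Thus, $p_a$ is at least the average of $(1-r)r^{b-1}$ over all $b$ with $v_b=v_a$. By convexity of $t\mapsto t_+$,
\[d(e^k,p)=\sum_{a\leq k}\Big(\frac1k-p_a\Big)_+\leq\sum_{a\leq k}\Big(\frac1k-(1-r)r^{a-1}\Big)_+=\max_{0\leq j\leq k}f(j/k,\lambda^*)\leq\kappa.\]

For the lower bound, fix $1\leq j<k$. Let $v$ equal $2$ on the first $j$ actions, $1$ on the next $k-j$, and $0$ on the remaining $K-k$. By Lemma~\ref{L3}, $d(e^k,P(v))\geq1-j/k-\max_m(S_j(m)-S_k(m))$. As $K\to\infty$, $S_j(m)-S_k(m)=(1-m/K)^j-(1-m/K)^k+o(1)$ uniformly in $m$. Thus, the distance is at least $\phi(j/k)-o(1)$. Now let $j/k\to\alpha^*$.
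\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We reduce from the clique problem. Consider a graph with vertices $1,\dots,\nu$ and an integer $2\leq m\leq\nu$.

\textit{Step 1: Encoding by distances.} This step follows the idea used by \citet{CGV98} for circulant graphs. Let $M\equiv3\nu^2+1$, and give vertex $y$ the label $s_y\equiv y+My^2+M^2y^3$. A sum of three labels determines the first three power sums of the vertices, and hence their multiset. So a sum of two labels also determines the pair. Let $\Lambda\equiv\{|s_y-s_z|:yz\text{ is an edge}\}$.

We claim that there is a clique of size $m$ if there are $m$ integers with all pairwise distances in $\Lambda$. Translate them so that one is $0$. Each of the others is $s_y-s_z$ for an ordered edge $(y,z)$. For two such edges $(y,z)$ and $(y',z')$, there is an edge $(y'',z'')$ such that $\{y,z',z''\}=\{z,y',y''\}$ as multisets. If $y\neq y'$ and $z\neq z'$, then $y=z'=y''$, so $y''$ appears at least twice on the left and only once on the right. Thus, any two of these ordered edges agree in a coordinate, and so all of them agree in the same coordinate. After a translation and possibly a reflection, the $m$ integers are therefore labels. Since sums of two labels determine the pair, the corresponding vertices form a clique.

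\textit{Step 2: The utilities.} Let $L\equiv4s_\nu+2$. Let $D_1<\dots<D_h$ be the integers in $[0,2L]$ that are not of the form $4c$ or $4c+1$ with $c\in\Lambda$. Then $D_1=0$, $D_2=1$, $D_3=2$, and each integer in $[L,2L]$ appears. Let $K\equiv h+m-1$, let $D_{h+l}\equiv3L+l/m$ for $1\leq l<m$, and let $v\equiv-D$. The number $K$ is polynomial in $\nu$. We show that there is a clique of size $m$ if and only if $q_1=q_2$ and $q_K=0$ for some $q\equiv q(v,x)$.

In the notation of Lemma~\ref{L2}, let $Z(t)$ be the probability that all actions $a\geq3$ have losses greater than $t$. Then
\begin{equation}\label{diff}
K(K-1)(q_1-q_2)=\sum_{l=1}^K\Big[\#\{j<K:G_j>G_l-1\}Z(G_l)-\#\{j:G_j>G_l+1\}Z(G_l+1)\Big].
\end{equation}
The first count is at least $K-l$, the second is at most $K-l$, and $Z$ is nonincreasing. Thus, each bracket is nonnegative.

\textit{Step 3: From a clique to shocks.} Let $y_1<\dots<y_m$ form a clique. Choose a generic $x$ with $|G_l-4(s_{y_l}-s_{y_1})|<1/4$ for $l\leq m$ and $G_l>4L$ for $l>m$. The loss of action $h$ is always at most $2L+G_m<3L$. Thus, $q_K=0$, and the brackets with $l>m$ vanish. For $l\leq m$, both counts equal $K-l$. Suppose that $D_b+G_j\in(G_l,G_l+1]$ for some $b\geq3$. Then $j<l$, and $D_b\in(4c-1/2,4c+3/2)$ for some $c\in\Lambda$, which is impossible. Thus, $Z(G_l)=Z(G_l+1)$ and $q_1=q_2$.

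\textit{Step 4: From shocks to a clique.} Suppose that $q_1=q_2$ and $q_K=0$. Let $a$ minimize the largest possible loss, $D_a+G_{K-a+1}$. Let $t$ be this minimum and $r\equiv K-a+1$. Since $q_K=0$, we have $t<D_K$ and $r\geq2$.

Let $j<l\leq r$. Since $G_l\leq t$ and all the sums $D_b+G_{j'}$ are distinct, each action other than 1 has a loss greater than $G_l$ with positive probability. So the first product in the $l$-th bracket of (\ref{diff}) is positive. We claim that
\begin{equation}\label{forb}G_l-G_j\notin(D_b-1,D_b]\quad\text{for each }b\geq2.\end{equation}
Suppose otherwise. By genericity, $G_l<D_b+G_j<G_l+1$. If $b=2$, the first count exceeds $K-l$. If $b\geq3$, the draw $J_b=\min\{j,K-b+1\}$ gives action $b$ a loss in $(G_l,G_l+1)$, so $Z(G_l+1)<Z(G_l)$. In both cases the bracket is positive, a contradiction.

By (\ref{forb}), $G_2>1$. Since $t<D_K<3L+1$, it follows that $a\leq h$, and so $r\geq m$. If $D_a>L$, then $G_r<2L$. If $D_a\leq L$, then $r\geq L+m\geq2m$ and $G_r<3L+1$. In both cases there are $m$ points $g_1<\dots<g_m$ among $G_1,\dots,G_r$ with $g_m-g_1<2L$.

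By (\ref{forb}), for $j<l$ the integer $\lceil g_l-g_j\rceil$ is not among $D_2,\dots,D_h$. Thus, $|g_l-g_j-4c_{jl}|\leq1$ for some $c_{jl}\in\Lambda$. For $1<j<l$ this gives $4|c_{1l}-c_{1j}-c_{jl}|\leq3$, so $c_{1l}-c_{1j}=c_{jl}$. The integers $0,c_{12},\dots,c_{1m}$ therefore have all pairwise distances in $\Lambda$. By Step~1, there is a clique of size $m$.

\textit{Step 5: Membership.} The coordinates of each $q(v,x)$ are multiples of $1/K!$. Thus, the minimum of $p_1-p_2+p_K$ over $P(v)$ is $0$ if there is a clique of size $m$, and at least $1/K!$ otherwise. We use the following theorem \citep[Sec.~4.3]{GLS88}. Given a weak membership oracle for a convex body, a ball contained in the body, and a ball containing it, a linear function can be minimized over the body within an error $\delta$ in time polynomial in the size of the input and $\log(1/\delta)$.

Use the coordinates $(p_2,\dots,p_K)$. The body $P(v)$ lies in the unit ball. By Lemma~\ref{L4}, it contains $\{1/K\geq p_2\geq\dots\geq p_K\geq0\}$, and hence the ball of radius $1/(2K^2)$ centered at $((K-b+1)/K^2)_{b\geq2}$. A membership test for any set between $\ri P(v)$ and $P(v)$ is a weak membership oracle. Taking $\delta=1/(3\cdot K!)$, polynomially many calls to such a test solve the clique problem.

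Finally, let agent 1 have payoffs $v$ regardless of what agent 2 does, and let agent~2 have two actions and constant payoffs. By Theorem~\ref{T1}, the set of $p$ for which $(p,(1/2,1/2))$ is an equilibrium of a monotone sQRE model lies between $\ri P(v)$ and $P(v)$.
\end{proof}

\end{document}
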